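# Symmetric Models for Spaces of Links

Claude

*Autonomous unpublished manuscript*

The smooth links in $S^3$, regarded as unoriented submanifolds, form a space on which the rotation group $SO(4)$ acts. Write $\mathcal K_L$ for the path-component of a link $L$. In [H3] Hatcher proposed finding a smallest homotopy model for each component, and he proved that for a torus knot or a hyperbolic knot a single orbit of $SO(4)$ will serve. (His hypothesis that finite actions on $S^3$ are linear is now a theorem [DL].) Is there a model for every link, and can it be made to respect rotations? An equivariant model says much more than an ordinary one, since for each closed subgroup $H\subset SO(4)$ its fixed set is a model for the space of $H$-symmetric links isotopic to $L$.

The main result of this paper is that *for every link $L$, the space $\mathcal K_L$ is $SO(4)$-equivariantly homotopy equivalent to a finite $SO(4)$-CW complex.* For nonsplit links, and so for all knots, we describe the model and find its least possible dimension.

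Suppose first that $L$ is nonsplit. For the unknot and the Hopf link the model is the orbit of a great circle, or of an orthogonal pair of great circles. Otherwise let the JSJ decomposition of the exterior have $h$ hyperbolic pieces and $s$ Seifert pieces, and let $n_i\ge3$ be the number of boundary tori plus the number of singular fibers of the $i$th Seifert piece. The model is then a manifold $\mathcal M_L$, finitely covered by a bundle with closed fibers over a product of moduli spaces of $n_i$ points on the Riemann sphere. It has an equivariant spine of dimension
$$\delta(L)=4+2h+\sum_{i=1}^s(n_i-2),$$
and no complex of smaller dimension is homotopy equivalent to $\mathcal K_L$, even nonequivariantly.

This decides which nonsplit links are homotopically rigid in the sense of [H3], and shows that for these the deformation retraction onto an orbit can be made to commute with all rotations. The rigid knots are the unknot, torus knots, hyperbolic knots, and cables of torus knots. The last are an exception to the remark in [H3] that satellite knots are not rigid.

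Hatcher's Theorem 1 says that the space of parametrized knots of a nontrivial type, modulo rotations, is aspherical. Without parametrizations the rotations no longer act freely, and the statement that replaces it is Theorem 1 below. If $L$ is nonsplit and its exterior is not Seifert fibered, then the space of marked links modulo rotations is a classifying space for *proper* actions of the mapping class group of $(S^3,L)$. Split links are reduced to nonsplit ones by showing that the space of symmetric systems of splitting spheres is contractible. For split links we prove finiteness only, and do not find the least dimension.

Much has been done since [H3], which also announces a model for satellite knots. Hatcher [H4] and Budney [B1], [B2] described spaces of long and parametrized knots recursively, including the action of $O(2)$ on long knots. Havens and Koytcheff [HK] treated parametrized and framed nonsplit links. In the unparametrized case, Brendle and Hatcher [BH] treated unlinks, and Boyd and Bregman treated the Hopf link [BB2] and motion groups of split links [BB1]. Boyd, Bregman and Steinebrunner [BBS], extending [HM], proved that $B\mathrm{Diff}(M\text{ rel }\partial)$ is homotopy finite for 3-manifolds with boundary. These papers do not determine the equivariant type of $\mathcal K_L$, and to our knowledge even its ordinary finiteness has not been proved for general $L$. Our main outside ingredient is the equivariant Smale conjecture, proved by Chow and Li [CL].

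## 1. Fixed Point Sets

Diffeomorphisms of 3-manifolds will preserve orientation, "rel $\partial$" means equal to the identity near the boundary, and "contractible" means nonempty with trivial homotopy groups. Let $D=\mathrm{Diff}^+(S^3)$, and let $R=D/SO(4)$ be the space of round metrics.

For a group $G$ of diffeomorphisms, call a map of $G$-spaces an *equivalence* if it is a weak homotopy equivalence on $H$-fixed sets for every compact $H\subset G$. A $G$-space is *totally contractible* if all these fixed sets are contractible. A closed subgroup $G'\subset G$ is *full* if $G/G'$ is totally contractible. The space $\mathcal K_L$ is an $SO(4)$-ANR, since near each link it is modeled, equivariantly for the stabilizer, on a convex set of normal vector fields. By [AE] and Whitehead's theorem, an equivalence from an $SO(4)$-CW complex to $\mathcal K_L$ is therefore an equivariant homotopy equivalence.

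Each homogeneous space $G/G'$ that we meet is a space of submanifolds, embeddings, metrics, or compact group actions. For these, equivariant isotopy extension and the local rigidity of compact group actions show that $G\times_{G'}Y\to G/G'$ is a fiber bundle on $H$-fixed sets, with fiber $Y^H$ over the base coset when $H\subset G'$. For $G''\subset G'\subset G$ this gives:

$(*)$ *If $G''$ is full in $G'$, then $G/G''\to G/G'$ is an equivalence. If $G'$ is full in $G$, then $G'/G''\to G/G''$ is an equivalence of $G'$-spaces. So if two of the three inclusions are full, so is the third.*

The same holds if only finite groups $H$ are considered. We will use the following known results.

**(A)** $SO(4)$ is full in $D$. That $R^H$ is nonempty is classical when $\dim H>0$, and is in [DL] when $H$ is finite. Contractibility is the theorem of [CL] that the centralizers of $H$ in $SO(4)$ and $D$ are homotopy equivalent, combined with de Rham's rigidity of linear actions. The case $H=1$ is [H1].

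**(B)** Let a discrete group $E$ act properly and cocompactly on a contractible surface. The diffeomorphisms that commute with $E$ and fix the boundary pointwise form a contractible group. The boundary condition can be dropped if the quotient has negative Euler characteristic. If $E$ is not virtually cyclic, two such actions with the same stabilizers of boundary components are conjugate. Also, $O(3)$ is full in $\mathrm{Diff}(S^2)$. These are consequences of uniformization; see [EE], [ES], [ZVC].

**(C)** A finite action on $\Phi\times I$ preserving $\Phi\times\partial I$, for $\Phi\ne S^2$ a compact orientable surface, is conjugate to a product action. A finite orientation-preserving action on a Haken manifold with incompressible torus boundary preserves a family of JSJ tori. It also preserves a Seifert fibration of each Seifert piece with hyperbolic base, and a complete hyperbolic metric on the interior of each hyperbolic piece [MS], [BLP].

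**(D)** (The Seifert construction [LR].) Let $A$ be a finitely generated abelian normal subgroup of $E$, and let $E/A$ act smoothly and properly on a manifold $W$. This action lifts to a proper action of $E$ on $(A\otimes\mathbb R)\times W$ in which $A$ acts by translations and $E$ acts affinely on fibers, with linear part given by conjugation on $A$. The lift is unique up to conjugation by fiberwise translations.

**(E)** Let $M$ be compact, connected, orientable and irreducible, with $\partial M\neq\emptyset$. Homotopic diffeomorphisms rel $\partial$ are isotopic rel $\partial$, and $\mathrm{Diff}(M\text{ rel }\partial)$ has contractible components. The space of surfaces isotopic to a given closed connected incompressible surface is contractible. Suppose also that $\partial M$ is incompressible and $M$ is not an $I$-bundle. Then isomorphisms of fundamental groups of such manifolds that respect peripheral structure are induced by diffeomorphisms, uniquely up to isotopy, and $\pi_1\mathrm{Diff}(M)$ is the center of $\pi_1M$ [W], [H2], [Iv].

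**Lemma 1.** *An orientation-preserving action of a compact group $H$ on a ball $B$ is conjugate to a linear one, by a diffeomorphism rel $\partial$ if the action is already linear near $\partial B$. The equivariant diffeomorphisms of $B$ rel $\partial$ form a contractible group.*

**Proof:** By (B) the action is linear near $\partial B$ in suitable coordinates, so we can cap off $B$ with a linear ball $B'$. By (A) the resulting action on $S^3$ is orthogonal. By uniqueness of invariant tubular neighborhoods we may take $B'$ to be a standardly parametrized hemisphere, which gives the first statement.

The centralizer of $H$ in $D$ fibers over the space of equivariant embeddings $B'\to S^3$, with the group in question as fiber. Differentiating at the center identifies the base, up to homotopy, with the space of equivariant orthonormal frames. This is the centralizer of $H$ in $SO(4)$, so the fiber is contractible by (A). ∎

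Fix a link $L$ and let $G=\mathrm{Diff}^+(S^3,L)$, so that $\mathcal K_L=D/G$. Parametrize a tubular neighborhood of each component as $S^1\times D^2$, with the zero framing. Let $M$ be the exterior obtained by removing the open tubes of half the radius. Let $G_1\subset G$ consist of the elements that permute the tubes by maps $(z,w)\mapsto(az,bw)$ or $(a\bar z,b\bar w)$ with $|a|=|b|=1$. Let $G_M$ be the group of diffeomorphisms of $M$ preserving meridians up to isotopy and sign.

Then $G_1$ is full in both $G$ and $G_M$. Indeed, for any compact group, invariant tubular neighborhoods and collars form contractible spaces. So do invariant length elements, normal metrics and normal connections on $L$, and, by uniformization, invariant affine structures on $\partial M$. By $(*)$ we may pass between $G$ and $G_M$ when proving fullness.

## 2. Symmetries of Link Exteriors

We need an equivariant form of (E). The proof that the group below is connected is Waldhausen's induction; compare [Z2] for Haken orbifolds.

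**Lemma 2.** *Let $H\subset D$ be finite, and let $M\subset S^3$ be a compact, connected, irreducible, invariant 3-manifold with nonempty boundary. Then the group $\Delta(M,H)$ of equivariant diffeomorphisms of $M$ rel $\partial$ that are homotopic to the identity rel $\partial$ is contractible.*

**Proof:** We begin with the higher homotopy groups. The points of $M$ with nontrivial stabilizer form a graph. Let $V$ be an invariant regular neighborhood of it, and let $M^*$ be the closure of $(M-V)/H$. A sphere in $M^*$ lifts to $|H|$ disjoint spheres, which bound balls in $M$. A finite group cannot carry a ball properly into itself, so these balls are disjoint, are permuted freely, and miss the graph. Thus $M^*$ is irreducible.

Restriction to $V$ fibers the equivariant diffeomorphisms rel $\partial$ over a space of equivariant embeddings of $V$. The fiber has the same identity component as $\mathrm{Diff}(M^*\text{ rel }\partial)$, which is contractible by (E). Up to homotopy, an embedding in the base is determined by its derivative along the graph. At a vertex the derivative commutes with a noncyclic rotation group, and such linear maps form a group with contractible components. Along an edge, with the ends given, we have a reparametrization and a path of normal automorphisms, and again the components are contractible. Each circle component of the graph modulo $H$ contributes a 2-torus.

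So the component of the inclusion has the homotopy type of a torus. The boundary map sends its nontrivial loops to nontrivial twists along the corresponding tori of $\partial M^*$. These tori are incompressible, since $M^*$ is irreducible and has another boundary component. Such a twist therefore changes the homotopy class of an arc running to that other component. Hence the boundary map is injective, and $\pi_i\Delta(M,H)=0$ for $i>0$.

For connectedness we use a hierarchy. The orbifold $M/H$ is good, and is irreducible by Lemma 1. It contains no nonspherical turnover (sphere with three cone points), since by the equivariant loop theorem [MY] this would be $\pi_1$-injective in $S^3/H$, whose fundamental group is finite. By Dunbar's theorem [D], a compact orientable orbifold with these properties and nonempty boundary can be reduced to quotients of balls by finitely many cuts along two-sided incompressible suborbifolds. We induct on the number of cuts, starting from Lemma 1.

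Let $S\subset M$ be the preimage of the first cut, taken connected in $M/H$. It is incompressible and has an invariant coorientation. Let $f\in\Delta(M,H)$ and $S'=f(S)$. By (E), $S'$ is isotopic to $S$ rel $\partial$, and we claim that it is equivariantly so. Rotation axes cross both surfaces transversely. We can therefore make the surfaces transverse, also along their common boundary, with no intersections on the axes.

Suppose there are intersection circles in the interior of $M$. If one of them bounds a disk, take an innermost such disk in $S'$. Together with a disk in $S$ it bounds a ball. The translates of this ball are disjoint or equal, since a finite group cannot carry a disk or a ball properly into itself. If no circle bounds a disk, then [W, 5.4 and 3.1] give a product region between a piece of $S$ and a piece of $S'$, with a corner in the interior of $M$ and with interior disjoint from $S\cup S'$. All its translates lie on the same side of $S$ and on the same side of $S'$. They thus share no face or corner, and again are disjoint or equal. In either case the stabilizer acts on the region as a product by (C). Pushing across all the translates reduces the number of circles.

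We may thus assume that the interiors of $S$ and $S'$ are disjoint. If $S$ has boundary, each component cobounds a product with its image. These products are disjoint, and we push across them. If $S$ is closed, the components of $S\cup S'$ fall into parallel families, each containing equally many components of $S$ and of $S'$. By (C) each family is a set of levels in a product on which its stabilizer acts by a product action, so we can slide $S'$ onto $S$. This proves the claim, and we may assume $f(S)=S$.

Let $\tilde f$ be the lift of $f$ to the universal cover $\tilde M$ that is the identity on $\partial\tilde M$. It commutes with the group $E$ of all lifts of elements of $H$. We check that it preserves each component of the preimage $\tilde S$ of $S$, together with its sides. This is clear if $S$ has boundary. If $S_1$ is a closed component of $S$, then $f(S_1)$ is equal or parallel to $S_1$, and is separated from a given point of $\partial M$ by the same number of components of $S$. So $f(S_1)=S_1$. By (E), $f$ is then isotopic to the identity through diffeomorphisms preserving $S_1$, and we lift this isotopy.

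By (B), an $E$-equivariant isotopy now makes $\tilde f$ the identity near $\tilde S$. Let $M'$ be a piece of $M$ cut along $S$, with stabilizer $H'$. A lift of $f|M'$ fixes the whole boundary of $\tilde M'$ and commutes with $\pi_1M'$. Since $M'$ is aspherical, this says that $f|M'\in\Delta(M',H')$, and the induction is complete. ∎

For the rest of this section and the next, $L$ is nonsplit, $M$ is its exterior, and $\Pi=\pi_1M$. Suppose $L$ is not the unknot and $H\subset G_M$ is finite. Let $E$ be the group of lifts of $H$ to $\tilde M$, and let $Z(E)$ be the group of diffeomorphisms of $\tilde M$ commuting with $E$. Its elements preserve each boundary plane. Restriction to $\partial\tilde M$ fibers $Z(E)$ over a group that is contractible by (B), with fiber $\Delta(M,H)$. Since $H$ is conjugate into $G_1\subset D$, Lemma 2 gives:

$(**)$ *$Z(E)$ is contractible.*

Tori in $S^3$ separate, and $S^3$ contains no Klein bottle. So, except for the unknot and the Hopf link, the JSJ graph of $M$ is a tree, and each Seifert piece has a planar base orbifold of negative Euler characteristic and a unique fibration up to isotopy.

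Let $G_0$ be the identity component of $G$ and put $\pi=G/G_0$. The space of *marked links* $\tilde{\mathcal K}_L=D/G_0$ is a regular cover of $\mathcal K_L$ with group $\pi$.

**Theorem 1.** *Suppose that $L$ is nonsplit and $M$ is not Seifert fibered. Then $SO(4)$ acts freely on $\tilde{\mathcal K}_L$. The group $\pi$ acts on $\mathcal B=\tilde{\mathcal K}_L/SO(4)$ with finite stabilizers, and $\mathcal B^F$ is contractible for every finite $F\subset\pi$.*

**Proof:** We first show that a homomorphism from a finite group $H$ to $\pi$ is induced by an action of $H$ on $M$, possibly not faithful, and that this action is unique up to conjugation by a diffeomorphism isotopic to the identity. This step follows Zimmermann's method [Z1].

Here $\Pi$ has trivial center, and $\pi\subset\mathrm{Out}(\Pi)$ by (E). Let $E$ be the pullback of $\mathrm{Aut}(\Pi)$ to $H$, an extension of $H$ by $\Pi$. By (E) it suffices to extend the deck action of $\Pi$ on $\tilde M$ to $E$, and to show that any two extensions are conjugate. The group $E$ acts on the tree dual to the preimage of the JSJ tori. Let $\tilde M_v$ be the piece at a vertex $v$, with stabilizers $\Pi_v\subset E_v$.

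If the piece is hyperbolic, Mostow rigidity extends the action of $\Pi_v$ to $E_v$. By (C) every extension is isometric for some hyperbolic metric, so Mostow rigidity also gives uniqueness. If the piece is Seifert, the center $A$ of $\Pi_v$ is generated by the fiber and is normal in $E_v$. By Kerckhoff's theorem [K], the action of $\Pi_v/A$ on the universal cover $W$ of the base orbifold extends to $E_v/A$. By (D) this lifts to an action of $E_v$ on $\mathbb R\times W=\tilde M_v$. By (C), after averaging the parametrization of the fibers, every extension has this form. It is then unique by (B) and (D).

For an edge $e$, let its stabilizer act on $\mathbb R^2\times[-1,1]$, affinely on the plane and by a sign on the interval, according as $e$ is inverted or not. By (B) the stabilizer of a half-edge acts in conjugate ways on the two planes that are to be identified. Gluing equivariantly gives a proper action of $E$ on a manifold. Its quotient by $\Pi$ is Haken with the peripheral structure of $M$, and so is $M$ by (E). This proves existence.

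Given two actions, we may assume by (C) that they preserve the same JSJ tori. Choose equivariant diffeomorphisms between them on the vertex pieces and on the middle planes of invariant collars. On each half-collar the maps at the two ends are equivariantly isotopic by (B), so we can interpolate. This proves uniqueness.

Now let $F\subset\pi$ be finite, and let $\tilde F\subset G_M$ be a lift of it. We claim that $\tilde F$ is full in the preimage of $F$ in $G_M$. A compact subgroup $H$ of this preimage is finite, since $M$ has no circle action. Its fixed set in the coset space consists of the elements of the identity component that conjugate its action to the action through $\tilde F$. This set is nonempty by uniqueness, so it is a coset of a centralizer. As $\Pi$ has trivial center, (E) identifies that centralizer with a group $Z(E)$, which is contractible by $(**)$. This proves the claim. By $(*)$, the same statement holds in $G$.

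In particular compact subgroups of $G$ inject into $\pi$. So $G_0$ acts freely on $R$, or equivalently $SO(4)$ acts freely on $D/G_0$, and $\mathcal B=R/G_0$ has finite stabilizers. If $F$ fixes the $G_0$-orbit of a metric, the isometries of that metric contain a lift of $F$, and this lift is $G_0$-conjugate to $\tilde F$. Hence $\mathcal B^F$ is the quotient of $R^{\tilde F}$ by the free action of the centralizer of $\tilde F$ in $G_0$. The former is contractible by (A), and the latter by the claim. ∎

## 3. Nonsplit Links

Let $Y_n$ be the moduli space of $n$ distinct labeled points on the Riemann sphere. The numbers $h$, $s$, $n_i$ and $\delta(L)$ are as in the introduction.

**Theorem 2.** *If $L$ is the unknot or the Hopf link, then $\mathcal K_L$ is equivariantly homotopy equivalent to the orbit of a great circle or of an orthogonal pair of great circles. For any other nonsplit link it is equivariantly homotopy equivalent to a manifold $\mathcal M_L=\hat{\mathcal M}_L/\Gamma$, where $\Gamma$ is a finite group acting freely and commuting with $SO(4)$, and there is an $SO(4)$-invariant bundle projection*
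$$\hat{\mathcal M}_L\longrightarrow Y_{n_1}\times\cdots\times Y_{n_s}$$
*whose fibers are closed manifolds of dimension $4+2h+s$. In this case $\mathcal K_L$ is also equivariantly homotopy equivalent to a finite $SO(4)$-CW complex of topological dimension $\delta(L)$, and it is not homotopy equivalent to any CW complex of smaller dimension.*

**Proof:** *Suppose first that $M$ is not Seifert fibered.* We construct a finite-dimensional replacement for $\mathcal B$, using the familiar description of $\pi$ by twists (compare [HM]).

By (E) we may assume that all diffeomorphisms preserve the $t=h+s-1$ JSJ tori. Let $\pi^1\subset\pi$ consist of the classes that preserve every piece, boundary torus of a piece, and singular fiber, act trivially on the homology of these tori, and are isotopic to the identity on the hyperbolic pieces. This normal subgroup has finite index. Indeed, hyperbolic pieces have finite mapping class groups, and a torus in $S^3$ has two distinguished slopes, one bounding homologically on each side.

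The group $\pi^1$ maps to the product of the pure mapping class groups of the $n_i$-punctured spheres. The map is onto, since Dehn twists lift to twists along vertical tori. Let $A$ be its kernel. On a Seifert piece, an element of $A$ is isotopic to a rotation of the fibers by a map from the base to $S^1$. This map has degree zero on each boundary circle, and so is null-homotopic, the base being planar. Thus $A$ is generated by twists along the JSJ tori. The fibration given by restricting diffeomorphisms to the pieces, together with (E), yields an exact sequence
$$0\to\mathbb Z^s\to\mathbb Z^{2t}\to A\to0 .$$
So $A$ is abelian of rank $r=2h+s-2$.

The group $\pi/A$ acts properly on the product $\mathcal T$ of the Teichmüller spaces of the punctured spheres. The fixed set of a finite subgroup is nonempty [K] and is a product of Teichmüller spaces of orbifolds, so it is contractible. By (D), $\pi$ acts properly on
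$$X=(A\otimes\mathbb R)\times\mathcal T .$$
For finite $F$ the set $X^F$ is a bundle of affine spaces over $\mathcal T^F$, so it is contractible as well. By Theorem 1 there is an equivalence of $\pi$-spaces $X\to\mathcal B$.

Pull back the principal $SO(4)$-bundle $\tilde{\mathcal K}_L\to\mathcal B$ to a bundle $P\to X$, which we may take to be smooth. A compact subgroup of $SO(4)\times\pi$ having fixed points is the graph of a homomorphism $F\to SO(4)$ with $F\subset\pi$ finite. Its fixed sets in $P$ and $\tilde{\mathcal K}_L$ are principal bundles over $X^F$ and $\mathcal B^F$, one pulled back from the other. Hence $P\to\tilde{\mathcal K}_L$ is an equivalence. Since $\pi$ acts freely on both spaces, $P/\pi\to\mathcal K_L$ is an equivalence of $SO(4)$-spaces.

Put $\mathcal M_L=P/\pi$, $\hat{\mathcal M}_L=P/\pi^1$ and $\Gamma=\pi/\pi^1$. Then $X/\pi^1$ is a bundle of $r$-dimensional tori over $\prod Y_{n_i}$. Over it $\hat{\mathcal M}_L$ is a bundle whose fiber is $SO(4)$ modulo the torsion subgroup of $A$. The fibers over $\prod Y_{n_i}$ have dimension $6+r=4+2h+s$.

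*Suppose next that $M$ is Seifert fibered,* and that $L$ is not the unknot or the Hopf link. By [BM], after an isotopy and possibly a reflection, $L$ is invariant under a circle $C=\{\mathrm{diag}(z^p,z^q)\}$ with $p\ge q\ge0$ coprime. If $q=0$, the fixed circle is a component of $L$. Let $N$ and $N'$ be the normalizers of $C$ in $SO(4)$ and $D$, and let $\mathcal Y$ be the space of $C$-invariant links isotopic to $L$. We show that both maps
$$SO(4)\times_N\mathcal Y\longrightarrow D\times_{N'}\mathcal Y\longrightarrow\mathcal K_L$$
are equivalences.

We have $N'/N=R^C$, whose $H$-fixed set is $R^{HC}$. So $N$ is full in $N'$ by (A). By $(*)$ the map $SO(4)/N\to D/N'$ is an equivalence, and hence so is the first map.

The fiber of the second map is the space of circle subgroups of $G$, which are all conjugate by uniqueness of the fibration. We must show that the normalizer of $C$ in $G$ is full. Tubes and collars can be chosen invariant under groups of the form $HC$. So the normalizer in $G_1$ is full in the normalizers in $G$ and $G_M$, and we may work in $G_M$.

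Let $H\subset G_M$ be compact. If $\dim H>0$, its identity component is a circle, since the center of $\Pi$ has rank one. Any circle normalized by $H$ commutes with this one, and so equals it. The fixed set is then a point. If $H$ is finite, it normalizes some circle by (C). The circles it normalizes correspond to the $E$-invariant principal $\mathbb R$-bundle structures $\tilde M\to W$. By (B) and (D) the group $Z(E)$ acts transitively on these. The stabilizer is an extension of the contractible group of equivariant diffeomorphisms of $W$ by a vector space of functions $W\to\mathbb R$. So the fixed set is contractible by $(**)$.

We now shrink $\mathcal Y$. Identify the set of $C$-invariant circles with the Riemann sphere, so that $N$ acts by conformal and anticonformal maps. Call the singular orbits, and the fixed circle if $q=0$, *special*. There are at most two special points, which we place at $\infty$ and then $0$. A link in $\mathcal Y$ is given by its nonspecial points $z_j$, and these with the special points number $n_1$. Call the link *normalized* if:

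- with no special point, the conformal barycenter [DE] of the $z_j$ is the center of the ball;
- with one special point, $\sum z_j=0$ and $\sum|z_j|^2=1$;
- with two special points, $\prod|z_j|=1$.

Each configuration can be normalized by a Möbius transformation fixing the special points, uniquely up to the identity component of $N$. The normalized links form an $N$-equivariant deformation retract $\mathcal Y_0$ of $\mathcal Y$. In the first case one moves the barycenter along a geodesic, and in the others one translates and rescales. Put $\mathcal M_L=SO(4)\times_N\mathcal Y_0$. Labeling the $z_j$ and orienting $C$ gives a finite cover $\hat{\mathcal M}_L$, which fibers over $Y_{n_1}$ with fiber $SO(4)/C$. This has dimension $5=4+2h+s$.

*The Hopf link and the unknot.* First let $H$ be finite. For the Hopf link, repeat the preceding argument with the diagonal torus in place of $C$. Now $\tilde M\to W$ is a principal $\mathbb R^2$-bundle over an interval, and $\mathcal Y$ is a point.

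For a great circle with stabilizer $\Lambda\subset SO(4)$, the group $G_1$ is the semidirect product of $\Lambda$ with the diffeomorphisms of the solid torus $M$ fixing a collar. For $H\subset G_1$, the set $(G_1/\Lambda)^H$ consists of those diffeomorphisms rel $\partial$ that conjugate $H$ to its image in $\Lambda$. One is obtained by spanning an invariant family of meridians by invariant disks for each action [MY], matching the disks, and applying Lemma 1 to the complementary balls. The set is thus a coset of $\Delta(M,H)$, so it is contractible. By (A) and $(*)$, the map $SO(4)/\Lambda\to\mathcal K_L$ is a weak equivalence on $H$-fixed sets.

If $H\subset SO(4)$ has positive dimension and preserves a link, its identity component is a torus. A 2-torus preserves only its two coordinate circles. For a circle $C$ as above, the invariant unknots and Hopf links are as follows.

- If $q\ge2$: the two coordinate circles, and their union.
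- If $p=q=1$: all orbits, and all pairs of orbits.
- Otherwise: one coordinate circle $c$ and an open disk of orbits centered at the other, and the unions of $c$ with one of these orbits.

In each case these spaces deformation retract, equivariantly for $N$, to the great circles or orthogonal pairs that they contain. This settles the two exceptional links.

*The dimension.* We use the argument of Andreotti and Frankel [AF]. The cross-ratios embed $Y_n$ as a closed subvariety of an affine space, of complex dimension $n-3$. The sum of their squared moduli is proper, strictly plurisubharmonic, and invariant under relabeling and complex conjugation. Being real algebraic, it has a compact critical set. A small invariant perturbation is a Morse function [Wa] with finitely many critical points, all of index at most $n-3$. So $Y_n$ is equivariantly homotopy equivalent to a finite complex of dimension $n-3$.

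The group $\Gamma$ acts on $\prod Y_{n_i}$ by permuting factors, relabeling and conjugating. This product is therefore equivalent to a finite $\Gamma$-complex of dimension $m=\sum(n_i-3)$. Pull $\hat{\mathcal M}_L$ back to this complex and divide by $\Gamma$. Compact smooth manifolds with compact group actions have finite equivariant CW structures [Il]. Applying this to the fibers, one cell at a time, gives a finite $SO(4)$-CW complex of dimension $m+4+2h+s=\delta(L)$.

Finally, $H_{n-3}(Y_n;\mathbb Z/2)$ has dimension $(n-2)!$, so it is nonzero. The fibers of $\hat{\mathcal M}_L$ are closed and connected. The top corner of the Serre spectral sequence thus gives $H_{\delta(L)}(\hat{\mathcal M}_L;\mathbb Z/2)\neq0$. Every complex homotopy equivalent to $\mathcal K_L$ has a cover with this homology, and so has dimension at least $\delta(L)$. ∎

**Corollary.** *For a nonsplit link $L$ the following are equivalent.*

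1. *$\mathcal K_L$ deformation retracts equivariantly onto one orbit.*
2. *$\mathcal K_L$ is homotopy equivalent to an orbit.*
3. *$L$ is the unknot, the Hopf link, or hyperbolic, or its exterior consists of one or two Seifert pieces, each with $n_i=3$.*

**Proof:** In the cases listed in (3) the model is a single orbit. It embeds in $\mathcal K_L$, since compact subgroups of $G$ inject into $\pi$ in the non-Seifert case, and since $C$ is determined by the link in the Seifert case. An inclusion of equivariant ANRs that is an equivariant homotopy equivalence is an equivariant deformation retract. In all other cases $r>0$ or some $n_i>3$. Then $\pi_1\mathcal K_L$ is infinite, whereas every orbit has finite fundamental group. ∎

A knot exterior made of two Seifert pieces with $n_i=3$ is the union of a cable space and a torus knot exterior. This gives the list of rigid knots in the introduction.

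## 4. Split Links

**Theorem 3.** *For every link $L$, the space $\mathcal K_L$ is equivariantly homotopy equivalent to a finite $SO(4)$-CW complex.*

The plan is that of [BB1] and [BBS], but each step must now be carried out on all fixed sets. Call a $G$-space *finite* if it receives an equivalence from a $G$-CW complex with finitely many cells $G/H\times D^k$, each $H$ being compact. Finiteness is preserved by equivalences in either direction and by homotopy pushouts. Call $G$ *tame* if the one-point $G$-space is finite. The following properties are standard in the theory of classifying spaces for families [Lu].

**Lemma 3.**

(a) *$G'\subset G$ is tame if and only if $G/G'$ is a finite $G$-space. In particular, a full subgroup is tame if and only if $G$ is.*

(b) *$G$ is tame if it acts on a totally contractible space made of finitely many cells $G/G_\sigma\times D^k$ with each $G_\sigma$ tame.*

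(c) *If $G$ is tame and $G/G'$ is a finite $H$-space for every compact $H\subset G$, then $G'$ is tame.*

(d) *Finite products of tame groups, and their wreath products with finite symmetric groups, are tame.*

(e) *$G\subset D$ is tame if and only if $D/G$ is a finite $SO(4)$-space.*

**Proof:** For (a), apply $G\times_{G'}-$ in one direction, and take the fiber over the base coset in the other. Then (b) follows by attaching the cells one at a time.

Let $U$ be a finite totally contractible $G$-CW complex with compact stabilizers. For (c), the space $U\times G/G'$ is equivalent to $G/G'$ and is built from finitely many finite spaces $(G\times_H(G/G'))\times D^k$. For (d), take products of such complexes $U$, and subdivide the products of cells invariantly under permutation of factors. The fixed sets are products of fixed sets in the factors.

For (e), a $D$-space $Y$ is equivalent to $R\times Y=D\times_{SO(4)}Y$ by (A), so it is finite for $D$ if it is finite for $SO(4)$. Conversely, a compact $H$ can be conjugated into $SO(4)$, and then $SO(4)/H\to D/H$ is an equivalence by $(*)$. Now use (a). ∎

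Thus $D$ is tame, and by Theorem 2 so is $\mathrm{Diff}^+(S^3,L)$ for each nonsplit $L$. We need one more consequence of (A).

**Lemma 4.** *Let $H\subset SO(4)$ be compact and preserve an embedded $S^2\times I$. Then the space of invariant spheres in its interior that separate the two ends is contractible.*

**Proof:** By Lemma 1 the open shell is equivariantly diffeomorphic to the complement of an invariant pair of points in $S^3$. Let $\mathcal S$ be the space of smooth spheres in $S^3$, and $\mathcal Q$ the space of unordered pairs of distinct points. Let $\mathcal I\subset\mathcal S\times\mathcal Q$ be the set where the sphere separates the pair. Equators with their poles give a copy of $\mathbb RP^3$ in each of these spaces.

The inclusion $\mathbb RP^3\to\mathcal Q$ is an equivalence, by pushing the two points apart. By (B) and Lemma 1, $O(3)$ is full in the stabilizer in $D$ of the equator. So $\mathbb RP^3\to\mathcal S$ is an equivalence by (A) and $(*)$. The map $\mathcal I\to\mathcal S$ is an equivalence by Lemma 1, its fibers being products of two open balls. Hence $\mathcal I\to\mathcal Q$ is an equivalence, and its fibers have contractible fixed sets. ∎

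**Proof of Theorem 3:** We may assume that $L$ is split, and we must show that $G$ is tame. Call the maximal nonsplit sublinks of $L$ its *parts*. A sphere in $S^3-L$ is *essential* if there are parts on both sides of it. Two disjoint essential spheres are *parallel* if they divide the parts in the same way, so that they cobound a shell missing $L$. A *system* is a finite disjoint union of essential spheres separating every two parts. It is *reduced* if no two of its spheres are parallel.

Let $\mathcal Z$ be the realization of the topological poset of reduced systems, ordered by inclusion. The $G$-orbit of a reduced system is determined by the way its spheres divide the parts. So $\mathcal Z$ is made of finitely many cells $G/G_\sigma\times D^k$. We verify the two hypotheses of Lemma 3(b).

*The stabilizers are tame.* Each $G_\sigma$ has finite index in the stabilizer $G_\Sigma$ of a reduced system $\Sigma$, so by (c) it suffices to treat $G_\Sigma$. Give $\Sigma$ round metrics and a bicollar. The subgroup $G'$ acting isometrically on the bicollar is full in $G_\Sigma$, by (B) and uniqueness of collars.

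Cut $S^3$ along $\Sigma$ and cap off with balls. The result $\hat S$ is a disjoint union of 3-spheres, each containing at most one part. So $\hat G=\mathrm{Diff}^+(\hat S,L)$ is tame by (d). The group $G'$ is the stabilizer in $\hat G$ of the gluing data. These consist of an unordered set of unordered pairs of disjoint, oppositely oriented, parametrized balls in $\hat S-L$, each pair taken modulo simultaneous orthogonal reparametrization. The orbit $\hat G/G'$ is a union of components of the space of all such data.

Let $H\subset\hat G$ be compact, and choose an $H$-invariant metric. Shrinking the balls shows that this space is $H$-equivalent to the space of sets of pairs of distinct points, each pair equipped with an orientation-reversing isometry between its tangent spaces. This is a bundle with compact fibers over a configuration space of $\hat S-L$. Replace $\hat S-L$ by the compact exterior, and take the Fulton–MacPherson compactification of the configuration space. We obtain an equivalent compact smooth $H$-manifold with corners, which is finite by [Il]. So $G'$ is tame by (c), and $G_\Sigma$ is tame by (a).

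*The space $\mathcal Z$ is totally contractible.* Let $H\subset G$ be compact. By (A) we may assume $H\subset SO(4)$. Let $\mathcal X$ be the simplicial complex whose vertices are the invariant systems having an invariant coorientation, and whose simplices are the finite sets of disjoint such systems. Here the vertices are taken to be a discrete set. We first show that $\mathcal X$ is contractible, by a surgery argument modeled on [H5].

If $H$ is finite, an invariant system exists by the equivariant sphere theorem [MSY]. Doubling its spheres gives it an invariant coorientation. If $\dim H>0$, the identity component is the group of rotations about an axis not contained in $L$, since all other links with circle symmetry are nonsplit. Invariant spheres then correspond to arcs in the orbit disk, on which $H$ acts through a finite cyclic or dihedral group, and invariant systems clearly exist. In both cases invariantly cooriented systems can be made transverse equivariantly, as in Lemma 2.

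Take a simplicial map from a finite complex to $\mathcal X$, with vertex images $\Sigma_1,\dots,\Sigma_k$, and a vertex $\Sigma_0$ transverse to them all. If there are no intersection circles with $\Sigma_0$, the map extends over a cone. Otherwise choose a disk $d\subset\Sigma_0$ that is minimal among those bounded by such circles, say with $\partial d\subset\Sigma_i$. Its interior misses $\Sigma_i$, and $d$ misses every $\Sigma_j$ that is disjoint from $\Sigma_i$. The translates of $d$ are disjoint or equal, since they all lie on the same side of $\Sigma_i$.

Push $\Sigma_i$ slightly to that side, surger it along the translates of $d$, and discard inessential spheres. The result still separates the parts, so it is a vertex of $\mathcal X$. It is disjoint from $\Sigma_i$ and from all the $\Sigma_j$ disjoint from $\Sigma_i$, and it meets $\Sigma_0$ in fewer circles. Substituting it for $\Sigma_i$ changes the map by a homotopy. By induction the map is null-homotopic.

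To compare $\mathcal X$ with $\mathcal Z^H$, let $\mathcal W$ be the discrete poset, under inclusion, of invariant open sets $W\subset S^3-L$ that are interiors of disjoint unions of compact shells whose cores form a reduced system. We use the following covering lemma [DI]. Suppose a space is covered by open sets, or a complex by subcomplexes, $U_W$ increasing with $W$. If for each point the set of $W$ with $U_W$ containing it is nonempty and directed downward, then the space is weakly equivalent to $\operatorname{hocolim}_W U_W$.

Let $\mathcal X_W\subset\mathcal X$ be spanned by the systems lying in $W$. It is contractible, because any finitely many of its vertices are disjoint from a system parallel and close to $\partial W$. Given a simplex of $\mathcal X$, form the union of its spheres and of the shells between those that are parallel. Every $W$ containing the spheres contains this union, and small invariant regular neighborhoods of the union belong to $\mathcal W$. So the covering lemma applies. It gives $|\mathcal W|\simeq\mathcal X$, and $|\mathcal W|$ is contractible.

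Now $\mathcal Z^H$ is the realization of the topological poset $\mathcal P$ of invariant reduced systems. Let $\mathcal P_W$ be the open subposet of systems lying in $W$. The covering lemma applies to the space of chains of each length, since small invariant bicollars of a reduced system belong to $\mathcal W$. Hence
$$\mathcal Z^H\simeq\operatorname{hocolim}_W|\mathcal P_W| .$$
An element of $\mathcal P_W$ consists of an invariant set of shells of $W$ that still separates the parts, together with an invariant choice of a core sphere in each. By Lemma 4, the nerve of $\mathcal P_W$ is levelwise equivalent to the nerve of the finite poset of these sets of shells. That poset has a largest element, so $|\mathcal P_W|$ is contractible. Therefore $\mathcal Z^H\simeq|\mathcal W|$ is contractible. Parts (b) and (e) of Lemma 3 finish the proof. ∎

Passing to fixed sets and orbit spaces gives:

**Corollary.** *For every link $L$ and every closed subgroup $H\subset SO(4)$, the space of $H$-invariant links isotopic to $L$ has the homotopy type of a finite CW complex. In particular this holds for $\mathcal K_L$. It also holds for $\mathcal K_L/SO(4)$.* ∎
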